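\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\lb}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Hs}{\mathcal{H}^{n-1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Df}{\mathcal{D}}
\newcommand{\Rl}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Berezin--Li--Yau inequality with Robin conditions]{The Berezin--Li--Yau inequality for the Robin Laplacian and a phase transition for optimal shapes}
\author{Claude}
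\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Berezin--Li--Yau inequality, with its semiclassical constant, holds for the Robin Laplacian on all bounded Lipschitz sets of $\R^n$ if and only if the boundary parameter $\beta$ and the spectral level $\La$ satisfy $\beta\ge b_n\sqrt\La$, where $b_n\in(1/e,\infty)$ is a critical constant. Above this value we estimate the deficit from both sides. The same constant governs the minimization of $\lb_1+\dots+\lb_k$ under a volume constraint, for large $k$. Above it, optimal sets converge to a ball, with an asymptotic inequality involving the square of the Fraenkel asymmetry. Below it, they beat Weyl's law by a fixed factor and their perimeter diverges. The method relies on a Berezin inequality for functions with jumps, in which the jump energy has a negative sign and is compensated by a truncation.
\end{abstract}

\maketitle
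\tableofcontents

\section{Introduction}

Let $n\ge2$ and $\beta>0$. Throughout, a \emph{Lipschitz set} is a nonempty, bounded, open subset of $\R^n$ with Lipschitz boundary, possibly disconnected. The Robin eigenvalues $0<\lb_1(\Om,\beta)\le\lb_2(\Om,\beta)\le\dots$ of such a set are those of the form
\[
\int_\Om|\nabla u|^2dx+\beta\int_{\partial\Om}u^2d\Hs,\qquad u\in H^1(\Om).
\]
If $u$ is extended by $0$, the last term is an energy carried by the jump set, so that new boundary can be created at a finite price. Two behaviours then compete when one tries to make many eigenvalues small. If the price is high, the set should stay in one piece. If it is low, the set should break up.

The purpose of this paper is to prove that, for sums of eigenvalues and among arbitrary shapes, a single critical parameter separates these two behaviours. Above it, the classical lower bound for the Dirichlet Laplacian remains true with no loss at all.

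\step{The context of isoperimetric inequalities for the Robin Laplacian.} At fixed volume, $\lb_1$ is minimal on the ball (Bossel \cite{Bo}, Daners \cite{Da06}) and $\lb_2$ on two equal balls (Kennedy \cite{Ke}). Quantitative forms were obtained in \cite{BFNT} for $\lb_1$, and by Bucur, Giacomini and Nahon \cite{BGN} for its semilinear counterparts. They rest on the inequality of Fusco, Maggi and Pratelli \cite{FMP}: if $0<|E|<\infty$ and $B^m$ denotes a ball of volume $m$, then
\begin{equation}\label{fmp}
\Per(E)\ge\Per(B^{|E|})\big(1+c(n)\As(E)^2\big),\qquad
\As(E)=\inf_{x\in\R^n}\frac{|E\triangle(x+B^{|E|})|}{|E|}.
\end{equation}
For functionals such as $\lb_1+\dots+\lb_k$, the existence and regularity of optimal sets were studied by Nahon \cite{Na}. Antunes, Freitas and Kennedy \cite{AFK} observed that $k$ equal balls of total volume $m$ satisfy $\lb_k\le n\beta(k\omega_n/m)^{1/n}$, where $\omega_n$ is the volume of the unit ball. For fixed $\beta$ this is far below the Weyl growth $k^{2/n}$. Freitas and Kennedy \cite{FK} analysed this phenomenon for rectangles and unions of rectangles, where the optimizer changes at the scale $\beta\sim k^{1/2}$.

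\step{Semiclassical inequalities.} Set
\[
\rho=\frac{\omega_n}{(2\pi)^n},\qquad L=\frac{2\rho}{n+2},\qquad \La_k=\Big(\frac{k}{\rho|\Om|}\Big)^{2/n}.
\]
For the Dirichlet eigenvalues, Berezin \cite{Be} and Li and Yau \cite{LY} proved that
\begin{equation}\label{bly}
\sum_j(\La-\lb_j)_+\le L|\Om|\La^{1+n/2},\qquad\qquad \sum_{j=1}^k\lb_j\ge\frac n{n+2}\,k\La_k .
\end{equation}
The constants are optimal by Weyl's law. Remainder terms were found, among others, in \cite{Me,GLW,FLP}, and convex maximizers of the first sum converge to a ball as $\La\to\infty$ \cite{La,FL}.

The example of $k$ balls shows that, with Robin conditions, \eqref{bly} cannot hold for all $\La$ and $k$. The relevant quantity is the ratio $\beta/\sqrt\La$. When this ratio and a smooth set are fixed, Frank and Geisinger \cite{FG} computed two terms in the expansion of $\sum_j(\La-\lb_j)_+$, and the second one is negative if the ratio is large. The closest work to the present one is due to Baur and Larson \cite{BL}. They consider \emph{cuboids}, for which the variables separate, and find a critical ratio at which the maximizers stop converging to the cube. We are not aware of an earlier proof of \eqref{bly} for the Robin Laplacian on general sets, however large the ratio may be.

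\step{A jump term with negative sign.} The classical proof of \eqref{bly} uses that the extension by $0$ of an eigenfunction belongs to $H^1(\R^n)$. This fails for every finite $\beta$. Neither can one perturb from $\beta=\infty$, because the convergence to the Dirichlet spectrum is not uniform in $\Om$.

We prove instead a version of Berezin's inequality for functions with jumps. It contains a jump energy with \emph{negative} sign, which is linear in the trace. The Robin term is quadratic, so it cannot control this energy where the trace is small. A negative surface term is also the central object of \cite{BGN}, where it is balanced by an obstacle placed at a positive level. In the same spirit, we remove the small values of the vector of eigenfunctions. The cost of doing so is paid by the terms which Berezin's argument usually discards.

\section{The boundary layer, main results and strategy of the proofs}

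For a Lipschitz set $\Om$ and $\beta,\La>0$, we introduce the deficit
\[
\Df(\Om,\beta,\La)=L|\Om|\La^{1+n/2}-\sum_j\big(\La-\lb_j(\Om,\beta)\big)_+ .
\]
We compare it with the volume of a boundary layer, defined through a shifted torsion problem:
\[
\Rl(\Om,\beta,\La)=\int_\Om(1-w)\,dx,\qquad
\begin{cases}-\Delta w+\La w=\La&\text{in }\Om,\\ \partial_\nu w+\beta w=0&\text{on }\partial\Om.\end{cases}
\]
Below, $c_n$ denotes positive constants which depend only on $n$.

\begin{theorem}\label{main1}
There exists $b_n\in(1/e,\infty)$ such that, for any $\beta,\La>0$, the inequality
\[
\sum_j\big(\La-\lb_j(\Om,\beta)\big)_+\le L|\Om|\La^{1+n/2}
\]
holds for every Lipschitz set $\Om\subset\R^n$ if and only if $\beta\ge b_n\sqrt\La$. In that case
\begin{equation}\label{twosided}
c_n\Big(1-\frac{b_n\sqrt\La}{\beta}\Big)\Rl(\Om,\beta,\La)\le\frac{\Df(\Om,\beta,\La)}{\La^{1+n/2}}\le2\rho\,\Rl(\Om,\beta,\La),
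\end{equation}
and $\Rl(\Om,\beta,\La)\ge c_n\min\{|\Om|,\,|\Om|^{1-1/n}\La^{-1/2}\}$.
\end{theorem}

The constant $b_n$ also decides the shape of the sets which are optimal, or almost optimal, at high energy.

\begin{theorem}\label{main2}
Fix $m,b>0$, and let $\La\to\infty$ with $\beta=b\sqrt\La$. Write $\Df(\Om)=\Df(\Om,\beta,\La)$, and let $\Om$ range over the Lipschitz sets of volume $m$.
\begin{itemize}
\item[(a)] If $b>b_n$, there exists $\tau=\tau(n,b)>0$ such that
\[
\inf_\Om\Df(\Om)=(\tau+o(1))\Per(B^m)\La^{\frac{n+1}2}
\]
and, uniformly in $\Om$,
\[
\Df(\Om)\ge\tau\Per(B^m)\La^{\frac{n+1}2}\big(1+c_n\As(\Om)^2-o(1)\big).
\]
In particular, sets which attain the infimum up to $o(\La^{\frac{n+1}2})$ converge to a ball in $L^1$, up to translations.
\item[(b)] If $b<b_n$, there exist $\kappa,c>0$, depending on $n$ and $b$, such that
\[
\inf_\Om\Df(\Om)=-(\kappa+o(1))\,m\La^{1+n/2}.
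\]
Every set with $\Df(\Om)\le-\frac\kappa2m\La^{1+n/2}$ satisfies $\Per(\Om)\ge c\,m\sqrt\La$.
\end{itemize}
\end{theorem}

Here is the corresponding result for the sum of the first $k$ eigenvalues.

\begin{theorem}\label{main3}
Fix $m,b>0$. For Lipschitz sets $\Om$ of volume $m$, let
\[
\mathcal S_k(\Om)=\sum_{j=1}^k\lb_j\big(\Om,b\sqrt{\La_k}\big)-\frac n{n+2}\,k\La_k .
\]
\begin{itemize}
\item[(a)] If $b\ge b_n$, then $\mathcal S_k(\Om)\ge c_n(1-b_n/b)\,k^{1-1/n}\La_k$ for all $k$ and $\Om$.
\item[(b)] If $b>b_n$, Theorem \ref{main2}(a) holds as $k\to\infty$ with $\mathcal S_k,\La_k$ in place of $\Df,\La$, and with the same $\tau$. In particular, minimizing sets for $\lb_1+\dots+\lb_k$ converge to a ball.
\item[(c)] If $b<b_n$, there exist $\delta,c>0$, depending on $n$ and $b$, such that $\inf_\Om\mathcal S_k(\Om)<-\delta k\La_k$ for all large $k$. Every set with $\mathcal S_k(\Om)\le-\delta k\La_k$ satisfies $\Per(\Om)\ge c\,m\sqrt{\La_k}$.
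\end{itemize}
\end{theorem}

\begin{remark}
Integrating Theorem \ref{main1} in $\La$ gives
\[
\sum_jf(\lb_j(\Om,\beta))\le(2\pi)^{-n}|\Om|\int_{\R^n}f(|\xi|^2)\,d\xi
\]
for every convex $f\ge0$ which vanishes on $[\beta^2/b_n^2,\infty)$. This covers all Riesz means of order at least one. We do not compute $b_n$ or $\tau$, and we do not describe the optimal shapes at $b=b_n$. We do not know whether $b_n$ is bounded as $n\to\infty$.
\end{remark}

The proofs are organized in three steps.

\step{Step 1. The inequality for large $\beta/\sqrt\La$.} The eigenfunctions below $\La$ form a vector whose length is bounded independently of $\Om$. We truncate this vector near $0$ and apply the Berezin inequality with jumps. This gives the lower bound in \eqref{twosided} for a large ratio. Keeping the discarded terms is the common idea of improved Dirichlet bounds, see for instance \cite{FLP}. The treatment of the jumps is the new point.

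\step{Step 2. Descent to the critical value.} The deficit is concave in $\beta$. Hence the lower bound propagates, with a smaller constant, to every ratio above $b_n$.

\step{Step 3. The deficit as a surface energy.} By Step 2, a set with small deficit is close to a set of controlled perimeter. We localize the deficit, as is customary in semiclassical analysis (see \cite{FG}), and use the blow-up method of Fonseca and M\"uller \cite{FM}. Reflecting a piece of the set many times shows that the local deficit is essentially nonnegative. Pasting a piece of its boundary on the faces of a large polytope shows that the boundary costs at least $\tau$ per unit area. Then \eqref{fmp} applies.

\medskip
Steps 1 and 2 are carried out in Section \ref{sec3}, and Step 3 in Section \ref{sec4}. The theorems are deduced in Section \ref{sec5}.

\section{Analysis of the deficit}\label{sec3}

With $b=\beta/\sqrt\La$, a change of variables gives
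\begin{equation}\label{scaling}
\begin{gathered}
\lb_j(\Om,\beta)=\La\,\lb_j(\sqrt\La\,\Om,b),\qquad \Df(\Om,\beta,\La)=\La\,\Df(\sqrt\La\,\Om,b,1),\\
\Rl(\Om,\beta,\La)=\La^{-n/2}\Rl(\sqrt\La\,\Om,b,1).
\end{gathered}
\end{equation}
From now on $\La=1$ and $\beta=b$. We write $D_b(\Om)=\Df(\Om,b,1)$ and $R_b(\Om)=\Rl(\Om,b,1)$, and we denote by $(u_j)$ an orthonormal basis of real eigenfunctions. For sets of finite perimeter and their reduced boundary $\partial^*E$ we refer to \cite{AFP}.

\subsection{Preparatory results}
Let $E$ be a bounded set of finite perimeter and let $X$ be a separable Hilbert space. We consider maps $U$ with values in $X$ which are bounded and Lipschitz on $\R^n$. If $E$ is a Lipschitz set, we also allow $U\in H^1(E;X)$.

\begin{definition}
Such a map is a \emph{state} on $E$ if
\begin{equation}\label{pauli}
\int_E|\langle U(x),y\rangle|^2dx\le|y|^2\qquad\text{for all }y\in X.
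\end{equation}
Its \emph{mass} is $\int_E|U|^2$. We set
\[
Q_E(U)=\int_E|\nabla U|^2dx+b\int_{\partial^*E}|U|^2d\Hs,\qquad F(E,U)=Q_E(U)-\int_E|U|^2dx+L|E|.
\]
\end{definition}

The product of a state with a Lipschitz function $f$ such that $|f|\le1$ is a state. Two examples will be used. The first one is the vector $U_\Om=(u_j)_{\lb_j<1}$, which is $0$ if $\lb_1\ge1$. The second one is the family of plane waves
\[
\Pi_p(x)=\big(\xi\mapsto(2\pi)^{-n/2}e^{ix\cdot\xi}\big)\in L^2(\{|\xi|<p\}),\qquad p>0,
\]
which satisfies \eqref{pauli} by Plancherel's theorem. Since $|\Pi_p|^2=\rho p^n$ and $|\nabla\Pi_p|^2=\frac n{n+2}\rho p^{n+2}$, for real $f$ we have
\begin{equation}\label{waves}
Q_E(f\Pi_p)-\int_E|f\Pi_p|^2=\rho p^nQ_E(f)-L(p)\int_Ef^2,
\end{equation}
where $L(p)=\rho(p^n-\frac n{n+2}p^{n+2})=L+O((p-1)^2)$ as $p\to1$.

\begin{lemma}\label{var}
\begin{itemize}
\item[(a)] For a Lipschitz set, $D_b(\Om)=F(\Om,U_\Om)=\min_UF(\Om,U)$, the minimum being over all states. If a state $U$ has mass at least $k$, then $\sum_{j\le k}\lb_j\le Q_\Om(U)$.
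\item[(b)] Let $U$ be a bounded Lipschitz state on $E$, with $|E|>0$. There exist smooth bounded open sets $\Om_i$ with $|\Om_i|=|E|$, and states $U_i$ on $\Om_i$, such that $F(\Om_i,U_i)\to F(E,U)$ and the masses converge.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The vectors $a_j=\int_\Om Uu_j$ satisfy $|a_j|\le1$ by \eqref{pauli}. Both claims follow from $\int_\Om|U|^2=\sum|a_j|^2$ and $Q_\Om(U)=\sum\lb_j|a_j|^2$.

(b) Approximate $E$ in $L^1$ and in perimeter by uniformly bounded smooth sets \cite[Theorem 3.42]{AFP}, and dilate them by factors tending to $1$ to restore the volume. The surface measures of the resulting sets $\Om_i$ converge weakly to that of $E$. It is enough to take $U_i=(1+\|U\|_\infty^2|\Om_i\setminus E|)^{-1/2}U$.
\end{proof}

To a set $E$ and a Lipschitz function $v:\R^n\to[0,1]$ we associate the measure
\[
\sigma_{E,v}(Z)=\int_{Z\cap E}\big(|\nabla v|^2+1-v\big)dx+b\int_{Z\cap\partial^*E}v^2d\Hs .
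\]

\begin{lemma}\label{layer}
Let $\Om$ be a Lipschitz set.
\begin{itemize}
\item[(a)] We have
\[
R_b(\Om)=\min_{v\in H^1(\Om)}\Big\{Q_\Om(v)+\int_\Om(1-v)^2\Big\}\qquad\text{and}\qquad D_b(\Om)\le2\rho R_b(\Om).
\]
There is a Lipschitz function $v:\R^n\to[0,1]$ with $\sigma_{\Om,v}(\R^n)\le3R_b(\Om)$.
\item[(b)] Let $b\ge1/e$, let $v:\R^n\to[0,1]$ be Lipschitz and let $Z$ be a Borel set. For some $s\in(\frac14,\frac12)$, the set $A=\Om\cap\{v>s\}$ satisfies $\Hs(\partial A)<\infty$ and
\[
\Hs(Z\cap\partial A)\le48\,\sigma_{\Om,v}(Z),\qquad|Z\cap\Om\setminus A|\le2\,\sigma_{\Om,v}(Z).
\]
\item[(c)] If $b\ge1/e$, then $R_b(\Om)\ge c_n\min\{|\Om|,|\Om|^{1-1/n}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The minimizer is $w$, and $0\le w\le1$ by truncation. The equation gives $Q_\Om(w)=\int_\Om w(1-w)$, so the minimum equals $\int_\Om(1-w)>0$. By \eqref{waves},
\[
D_b(\Om)\le F(\Om,w\Pi_1)=\rho Q_\Om(w)+L\int_\Om(1-w^2)\le(\rho+2L)R_b(\Om)\le2\rho R_b(\Om).
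\]
Finally $Q_\Om(w)+\int_\Om(1-w)\le2R_b(\Om)$, and we approximate $w$ in $H^1(\Om)$.

(b) We have $\partial A\subset(\Om\cap\{v=s\})\cup(\partial\Om\cap\{v\ge\frac14\})$. The part of the second set lying in $Z$ has measure at most $16e\,\sigma_{\Om,v}(Z)$. For the first set, the coarea formula gives
\[
\int_{1/4}^{1/2}\Hs(Z\cap\Om\cap\{v=s\})\,ds\le\int_{Z\cap\Om\cap\{v<1/2\}}\big(|\nabla v|^2+\tfrac14\big)\le\sigma_{\Om,v}(Z).
\]
We choose $s$ accordingly and note that $4+16e<48$. The volume estimate holds because $1-v\ge\frac12$ on $\Om\setminus A$.

(c) Apply (b) with $Z=\R^n$ and $v$ from (a). Either $R_b(\Om)\ge|\Om|/12$, or $|A|\ge|\Om|/2$. In the second case we use the isoperimetric inequality for $A$.
\end{proof}

\subsection{Uniform boundedness of the eigenfunctions}
The following bound does not depend on the number of eigenvalues below $1$. It is a form of the ultracontractivity of the Robin semigroup, and we include the short proof by Moser's iteration.

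\begin{lemma}\label{sup}
There exists $M$, depending only on $n$ and $\min\{b,1\}$, such that $|U_\Om|\le M$ for every Lipschitz set $\Om$.
\end{lemma}

\begin{proof}
Let $a=\max\{1,1/b\}$. For $f\in H^1(\Om)$, the Sobolev inequality applied to $f^21_\Om\in BV(\R^n)$ yields
\begin{equation}\label{sob}
\|f^2\|_{L^{\frac n{n-1}}}\le2\int_\Om|f||\nabla f|+\int_{\partial\Om}f^2\le\|f\|_{L^2}^2+aQ_\Om(f).
\end{equation}
Let $Y$ be the $L^2$ unit ball of the real span of $\{u_j:\lb_j<1\}$, and let $M_p=\sup_{u\in Y}\|u\|_{L^p}$. Each eigenfunction is bounded \cite{Da00}, so $M_p<\infty$. If $u\in Y$, then $-\Delta u\in Y$. Testing with $|u|^{p-2}u$, for $p\ge2$, we get
\[
\frac2p\,Q_\Om(|u|^{p/2})\le(p-1)\int_\Om|u|^{p-2}|\nabla u|^2+b\int_{\partial\Om}|u|^p=\int_\Om(-\Delta u)|u|^{p-2}u\le M_p^p.
\]
By \eqref{sob}, $M_{pn/(n-1)}\le(ap)^{1/p}M_p$. We iterate along $p_i=2(\frac n{n-1})^i$, starting from $M_2\le1$. This gives $\|u\|_\infty\le M:=\prod_{i\ge0}(ap_i)^{1/p_i}$ for all $u\in Y$. It remains to take $u=y\cdot U_\Om$, with $y$ in a countable dense set of unit vectors.
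\end{proof}

\subsection{Berezin's inequality for functions with jumps}

\begin{proposition}\label{jumps}
For every $M>0$ there exists $\gamma=\gamma(n,M)>0$ with the following property. Let $\Om$ be a Lipschitz set and let $W\in H^1(\Om;\R^N)$ be a state with $|W|\le M$. Then there exists $G\in C^1(\R^n;\R^N)$ such that $|\nabla G|\le\gamma$ and
\begin{multline}\label{key}
\int_\Om\big(|\nabla W|^2-|W|^2+L\big)dx\ \ge\ \int_\Om\big(\sqrt L-|W|\big)_+^2dx\\
+\int_\Om|\nabla W-\nabla G|^2dx-2\gamma\int_{\partial\Om}|W|\,d\Hs .
\end{multline}
\end{proposition}

It is essential that $\gamma$ depends neither on $N$ nor on $\Om$.

\begin{proof}
Extend $W$ by $0$ and let $\widehat W$ be its unitary Fourier transform. Define $G\in H^2(\R^n;\R^N)$ by
\[
\widehat G=h\widehat W,\qquad h(\xi)=\min\{1,|\xi|^{-2}\}.
\]

\step{Step 1. The gradient of $G$ is bounded.} Fix a radial $\chi\in C_c^\infty(\R^n)$ which equals $1$ on the unit ball, and write
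\[
i\xi_lh=i\xi_l(1-\chi)|\xi|^{-2}+i\xi_l\chi h .
\]
The convolution kernel $K_l'$ of the first multiplier belongs to $L^1$. Indeed, it differs from a derivative of the Newtonian kernel by a smooth function, and it decays faster than any power because the derivatives of high order of the multiplier are integrable. The kernel $K_l''$ of the second multiplier belongs to $L^2$. For a unit vector $y\in\R^N$, \eqref{pauli} gives $\|y\cdot W\|_{L^2}\le1$, and so
\[
|y\cdot\partial_lG(x)|\le M\|K_l'\|_{L^1}+\|K_l''\|_{L^2}.
\]
Both convolutions are continuous. Taking the supremum over $y$ and summing over $l$, we obtain $|\nabla G|\le\gamma(n,M)$.

\step{Step 2. The kinetic energy.} Let $T=\int\min\{|\xi|^2,1\}|\widehat W|^2d\xi$. By Plancherel's theorem and Green's formula,
\[
T=-\int_\Om W\cdot\Delta G\le\int_\Om\nabla W:\nabla G+\gamma\int_{\partial\Om}|W|,
\qquad\int_\Om|\nabla G|^2\le\int|\xi|^2h^2|\widehat W|^2\le T .
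\]
Expanding the square, we deduce that
\begin{equation}\label{kin}
\int_\Om|\nabla W|^2\ge T+\int_\Om|\nabla W-\nabla G|^2-2\gamma\int_{\partial\Om}|W|.
\end{equation}

\step{Step 3. The remainder in Bessel's inequality.} Consider the measure $d\mathfrak m=(2\pi)^{-n}(1-|\xi|^2)_+d\xi$, whose total mass is $L$. Put
\[
z(\xi)=\int_\Om W(x)e^{-ix\cdot\xi}dx,\qquad f(x,\xi)=\sum_{l=1}^NW_l(x)z_l(\xi).
\]
Then $\int_\Om|W|^2-T=\int|z|^2d\mathfrak m$. For fixed $\xi$, \eqref{pauli} gives
\[
\int_\Om|e^{-ix\cdot\xi}-f(x,\xi)|^2dx=|\Om|-2|z(\xi)|^2+\int_\Om|f(x,\xi)|^2dx\le|\Om|-|z(\xi)|^2.
\]
For fixed $x$, Plancherel's theorem and \eqref{pauli} give
\[
\int|f(x,\xi)|^2d\mathfrak m(\xi)\le\int_\Om|W(x)\cdot W(x')|^2dx'\le|W(x)|^2 .
\]
The function $\xi\mapsto e^{-ix\cdot\xi}$ has norm $\sqrt L$ in $L^2(\mathfrak m)$. We integrate the first estimate against $\mathfrak m$ and use the triangle inequality in $L^2(\mathfrak m)$, obtaining
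\[
L|\Om|-\int_\Om|W|^2+T\ge\int_\Om\big(\sqrt L-|W|\big)_+^2 .
\]
Adding \eqref{kin} proves \eqref{key}.
\end{proof}

\subsection{Compensation of the jump term}

\begin{proposition}\label{large}
There exists $\bar b=\bar b(n)\ge1$ such that $D_b(\Om)\ge c_nR_b(\Om)$ for every $b\ge\bar b$ and every Lipschitz set $\Om$.
\end{proposition}

\begin{proof}
For $b\ge1$, the constant $M$ of Lemma \ref{sup} and $\gamma=\gamma(n,M)$ depend only on $n$. Set
\[
t_1=\frac{\sqrt L}2,\qquad t_0=\frac{4\gamma}b,\qquad\varepsilon=\frac{t_0}{t_1}.
\]
We choose $\bar b\ge1$ so that $\varepsilon\le\frac18$ and $(4\gamma^2+2t_1^2)\varepsilon\le t_1^2/2$ whenever $b\ge\bar b$. Let $U=U_\Om$ and
\[
W=\zeta(|U|)\frac U{|U|},\qquad\zeta(t)=\begin{cases}(t-t_0)_+/(1-\varepsilon)&\text{if }t\le t_1,\\ t&\text{if }t\ge t_1.\end{cases}
\]
The map $y\mapsto\zeta(|y|)y/|y|$, extended by $0$ at the origin, is $(1-\varepsilon)^{-1}$-Lipschitz, and $0\le t-\zeta(t)\le t_0$. Hence $W\in H^1$. It is the product of $U$ with a function taking values in $[0,1]$, so it is a state and $|W|\le M$.

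Let $S=\{x\in\Om:|U(x)|<t_1\}$. Almost everywhere outside $S$ we have $W=U$ and $\nabla W=\nabla U$. On $S$,
\[
|\nabla U|^2\ge(1-2\varepsilon)|\nabla W|^2,\qquad|U|^2\le|W|^2+2\varepsilon t_1^2,\qquad\sqrt L-|W|\ge t_1 .
\]
Since $W=0$ where $|U|\le t_0$, on $\partial\Om$ we have
\[
2\gamma|W|\le\frac b2|U|^2 .
\]
Let $G$ be given by Proposition \ref{jumps}, and let $J=\int_\Om|\nabla W-\nabla G|^2$. Then
\begin{equation}\label{gradS}
\int_S|\nabla W|^2\le2J+2\gamma^2|S|.
\end{equation}
Combining these estimates with \eqref{key}, we find
\begin{align*}
D_b(\Om)&\ge\int_\Om\big(|\nabla W|^2-|W|^2+L\big)+b\int_{\partial\Om}|U|^2-2\varepsilon\int_S|\nabla W|^2-2\varepsilon t_1^2|S|\\
&\ge\big(t_1^2-(4\gamma^2+2t_1^2)\varepsilon\big)|S|+(1-4\varepsilon)J+\frac b2\int_{\partial\Om}|U|^2\\
&\ge\frac12\Big(t_1^2|S|+J+b\int_{\partial\Om}|U|^2\Big).
\end{align*}
Finally, we use $v=\min\{|W|/t_1,1\}$ as a competitor in Lemma \ref{layer}(a):
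\[
R_b(\Om)\le\frac1{t_1^2}\int_S|\nabla W|^2+\frac b{t_1^2}\int_{\partial\Om}|U|^2+|S|.
\]
By \eqref{gradS}, the right-hand side is at most a dimensional multiple of $D_b(\Om)$.
\end{proof}

\subsection{The critical parameter}
Define
\[
b_n=\inf\{b>0: D_b(\Om)\ge0\text{ for every Lipschitz set }\Om\}.
\]

\begin{proposition}\label{crit}
We have $1/e<b_n\le\bar b$. For every $b\ge b_n$ and every Lipschitz set,
\[
D_b(\Om)\ge c_n(1-b_n/b)R_b(\Om).
\]
\end{proposition}

\begin{proof}
Proposition \ref{large} gives $b_n\le\bar b$. By Lemma \ref{var}(a), $b\mapsto D_b(\Om)$ is a minimum of nondecreasing affine functions. It is therefore nondecreasing, concave and continuous on $(0,\infty)$.

Take $b=1/e$ and a ball $B$ of radius $r=(n+1)/e$. A constant test function gives $\lb_1(B,b)\le nb/r=1-\frac1{n+1}$. Stirling's bound $2^n\Gamma(\frac n2+1)^2\ge\pi n(n/e)^n$ gives
\[
L|B|=\frac2{n+2}\,\frac{r^n}{2^n\Gamma(\frac n2+1)^2}\le\frac{2e}{\pi n(n+2)}<\frac1{n+1}.
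\]
Thus $D_{1/e}(B)<0$, and $b_n>1/e$.

By continuity, $D_{b_n}(\Om)\ge0$ for every $\Om$. If $b_n<b<\bar b$, concavity and the monotonicity of $R_b$ in $b$ yield
\[
D_b(\Om)\ge\frac{b-b_n}{\bar b-b_n}D_{\bar b}(\Om)\ge\frac{b_n}{\bar b}\Big(1-\frac{b_n}b\Big)c_nR_b(\Om).
\]
The case $b\ge\bar b$ is Proposition \ref{large}.
\end{proof}

\section{The ball asymptotically minimizes the deficit}\label{sec4}

In this section $b>b_n$ is fixed, and $C$ denotes constants which depend only on $n$ and $b$. For $V>0$ we define
\[
I(V)=\inf\Big\{F(\Om,U):\ \Om\text{ Lipschitz},\ |\Om|=V,\ U\text{ a state with }\rho V\le\int_\Om|U|^2\le\rho V+2\Big\},
\]
and
\begin{equation}\label{tau}
\tau=\limsup_{V\to\infty}\frac{I(V)}{\Per(B^V)}.
\end{equation}
The constraint on the mass will allow us to treat both Theorem \ref{main2} and Theorem \ref{main3}. Testing with $B^V$ and $\Pi_1$ gives $\tau\le\rho b$. Since $I(V)\ge\inf_{|\Om|=V}D_b(\Om)$, Proposition \ref{crit} and Lemma \ref{layer}(c) give $\tau>0$.

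\subsection{Local estimates}
The deficit is the integral of the density
\[
d_\Om=\Big(L-\sum_j(1-\lb_j)_+u_j^2\Big)1_\Om .
\]
Let $K$ be an open cube of side $\ell$ and arbitrary orientation, and let $K_t$ be the concentric open cube of side $(1-t)\ell$. Let $\eta\in(0,\frac14)$. Denote by $\theta$ the function equal to $\pi/2$ on $K_{2\eta}$, equal to $0$ outside $K_\eta$, and affine in $t$ on the surfaces $\partial K_t$ in between. Then $|\nabla\theta|\le\pi/(\eta\ell)$. We set
\[
\phi=\sin\theta,\qquad\psi=\cos\theta,\qquad Z=\overline K\setminus K_{2\eta}.
\]
A half-space $H$ is \emph{adapted} to $K$ if $\partial H$ contains the centre of $K$ and is parallel to a face.

\begin{lemma}\label{local}
Let $\Om$ be a Lipschitz set, let $v:\R^n\to[0,1]$ be Lipschitz, and write $\sigma=\sigma_{\Om,v}$. Assume that $\eta\ell\ge4$. Then
\begin{equation}\label{locA}
\int\phi^2d_\Om\,dx\ge-C\Big[\sigma(Z)+\frac{|\Om\cap K|}{\eta^2\ell^2}\Big].
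\end{equation}
Moreover, for every half-space $H$ adapted to $K$,
\begin{equation}\label{locB}
\int\phi^2d_\Om\,dx\ge\tau\ell^{n-1}-C\Big[\sigma(Z)+\eta\ell^{n-1}+\frac{|(\Om\triangle H)\cap K|}{\eta\ell}+\frac{\ell^{n-2}}{\eta^2}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write $F_f(E,U)=Q_E(fU)-\int_E|fU|^2+L\int_Ef^2$. Testing the equation of $u_j$ with $\phi^2u_j$ and using Lemma \ref{sup}, we get
\[
F_\phi(\Om,U_\Om)=\int\phi^2d_\Om+\int_\Om|\nabla\phi|^2|U_\Om|^2\le\int\phi^2d_\Om+C\frac{|\Om\cap K|}{\eta^2\ell^2}.
\]
The state $U_\Om$ has finitely many components, so it is a limit in $H^1(\Om)$ of bounded Lipschitz states. It is thus enough to prove both estimates with $F_\phi(\Om,U)$ on the left, where $U$ is a bounded Lipschitz state on $\Om$.

\step{Step 1. Gluing states.} Let $K^1,\dots,K^N$ be disjoint cubes, and let $T_i$ be isometries mapping $K^i$ onto $K$. Let $E$ be a bounded set of finite perimeter which coincides with $T_i^{-1}(\Om)$ in $K^i_\eta$ for each $i$. Let $\Psi$ be equal to $\psi\circ T_i$ in $K^i$ and to $1$ outside the cubes. For a Lipschitz function $\tilde v:\R^n\to[0,1]$ and $p>0$, consider the direct sum
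\[
\widetilde U=\big((\phi U)\circ T_1,\ \dots,\ (\phi U)\circ T_N,\ \Psi\tilde v\,\Pi_p\big).
\]
We have $\sum_i(\phi\circ T_i)^2+\Psi^2=1$. For $y=(y_1,\dots,y_N,y_0)$, the Cauchy--Schwarz inequality gives
\[
|\langle\widetilde U,y\rangle|^2\le\sum_i1_{K^i_\eta}|\langle U\circ T_i,y_i\rangle|^2+|\langle\Pi_p,y_0\rangle|^2 .
\]
Hence $\widetilde U$ is a state on $E$, and
\[
F(E,\widetilde U)=NF_\phi(\Om,U)+F_\Psi(E,\tilde v\,\Pi_p).
\]
For $p=1$, formula \eqref{waves} gives $F_\Psi(E,\tilde v\,\Pi_1)=\rho Q_E(\Psi\tilde v)+L\int_E\Psi^2(1-\tilde v^2)$. Therefore
\begin{equation}\label{glue}
F(E,\widetilde U)\le NF_\phi(\Om,U)+2\rho\int\Psi^2d\sigma_{E,\tilde v}+2\rho\int_E|\nabla\Psi|^2\qquad(p=1).
\end{equation}

\step{Step 2. Proof of \eqref{locA} by reflection.} Reflect $K$ repeatedly across its faces so as to fill a cube of side $q\ell$ with $N=q^n$ copies. Let $E$ be the union of the corresponding copies of $\Om\cap K$, and let $\tilde v$ be the extension of $v|_{\overline K}$ by reflections. On a face shared by two cubes, the two traces of $1_E$ agree. Such faces therefore carry no perimeter, and
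\[
\int\Psi^2d\sigma_{E,\tilde v}\le q^n\sigma(Z)+2nb\,(q\ell)^{n-1},\qquad\int_E|\nabla\Psi|^2\le q^n\frac{\pi^2|\Om\cap K|}{\eta^2\ell^2}.
\]
Since $b\ge b_n$, Lemma \ref{var} gives $F(E,\widetilde U)\ge0$. We divide \eqref{glue} by $q^n$ and let $q\to\infty$.

\step{Step 3. Matching $\Om$ with the half-space.} Let $A=\Om\cap\{v>s\}$ be given by Lemma \ref{layer}(b) for the set $Z$. By the coarea formula, there is $t\in(0,\eta/2)$ such that $\Hs(\partial A\cap\partial K_t)=0$ and
\[
\Hs\big((A\triangle H)\cap\partial K_t\big)\le\frac4{\eta\ell}\big(|(\Om\triangle H)\cap K|+2\sigma(Z)\big).
\]
Let $\chi:\R^n\to[0,1]$ vanish on $K_\eta$ and equal $1$ outside $K_{\eta/2}$, with $|\nabla\chi|\le4/(\eta\ell)\le1$. Define
\[
E_0=(\Om\cap K_\eta)\cup(A\cap K_t\setminus K_\eta)\cup(H\setminus K_t),\qquad v_0=\chi+(1-\chi)(2v-1)_+ .
\]
Near $\partial K$ we have $E_0=H$ and $v_0=1$. We claim that
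\begin{equation}\label{match}
\sigma_{E_0,v_0}(Z)\le C\Big[\sigma(Z)+\eta\ell^{n-1}+\frac{|(\Om\triangle H)\cap K|}{\eta\ell}\Big].
\end{equation}
The volume integrand vanishes outside $K_{\eta/2}$. Inside this cube, $E_0\subset\Om$, $1-v_0\le2(1-v)$ and $|\nabla v_0|^2\le8|\nabla v|^2+4(1-v)$. The surface term splits into four parts.
\begin{itemize}
\item In $\overline{K_\eta}$ we have $v_0=(2v-1)_+\le v$, and $E_0$ coincides with $\Om$ near every point where $v_0>0$. The contribution is at most $\sigma(Z)$.
\item In $K_t\setminus\overline{K_\eta}$ the boundary is that of $A$. Its area is at most $48\sigma(Z)$.
\item On $\partial K_t$ the reduced boundary is contained in $A\triangle H$, up to a negligible set. Its area is controlled by the choice of $t$.
\item In $\overline K\setminus\overline{K_t}$ the boundary is that of $H$. Its area is at most $n\eta\ell^{n-1}$.
\end{itemize}
This proves \eqref{match}.

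\step{Step 4. Proof of \eqref{locB} by pasting.} Fix a convex polytope $P$ of volume $1$ and let $R\to\infty$. In this step, the terms $O(\cdot)$ and $o(\cdot)$ may depend on all the objects fixed so far.

Tile each face of $RP$, except for a neighbourhood of its relative boundary of width $O(1)$, with $(n-1)$-dimensional cubes of side $\ell$. Let $K^1,\dots,K^N$ be the cubes having these tiles as middle sections. If the neighbourhood is wide enough, the cubes are disjoint and $RP$ coincides with an adapted half-space near each $\overline{K^i}$. Moreover,
\[
N\ell^{n-1}=R^{n-1}\Per(P)+O(R^{n-2}).
\]
Choose $T_i$ mapping this half-space onto $H$. In each $K^i$, replace $RP$ by $T_i^{-1}(E_0)$ and set $\tilde v=v_0\circ T_i$. Elsewhere set $\tilde v=1$. The set obtained has volume $R^n+O(R^{n-1})$.

Given a large $V$, we can thus choose $R=V^{1/n}+O(1)$ so that $V$ exceeds this volume by a positive amount of order $O(R^{n-1})$. We add a distant ball carrying the missing volume; its perimeter is $o(R^{n-1})$. Call $E$ the final set, so that $|E|=V$. Outside the cubes, the perimeter of $E$ is $o(R^{n-1})$. By \eqref{glue}, for $p=1$,
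\begin{equation}\label{paste}
F(E,\widetilde U)\le N\Xi+o(R^{n-1}),\qquad\Xi=F_\phi(\Om,U)+2\rho\,\sigma_{E_0,v_0}(Z)+\frac{2\rho\pi^2\ell^{n-2}}{\eta^2}.
\end{equation}
For general $p$, the mass of $\widetilde U$ is
\[
N\int_\Om\phi^2|U|^2+\rho p^n\int_E\Psi^2\tilde v^2=O(R^{n-1})+\rho p^n\big(V+O(R^{n-1})\big).
\]
It equals $\rho V+1$ for some $p=1+O(1/R)$. We have $Q_E(\Psi\tilde v)=O(R^{n-1})$, so by \eqref{waves} this choice of $p$ changes $F(E,\widetilde U)$ only by $O(R^{n-2})$. Hence \eqref{paste} remains true, and Lemma \ref{var}(b) yields $I(V)\le N\Xi+o(R^{n-1})$ for all large $V$. By \eqref{tau},
\[
\tau\Per(B^1)\le\Per(P)\,\ell^{1-n}\,\Xi .
\]
Letting $\Per(P)\to\Per(B^1)$, we get $\Xi\ge\tau\ell^{n-1}$. Together with \eqref{match}, this is \eqref{locB}.
\end{proof}

\subsection{The lower bound by the perimeter}

\begin{proposition}\label{liminf}
Let $\Om_j$ be Lipschitz sets with $|\Om_j|\to\infty$. Assume that
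\[
\frac{D_b(\Om_j)}{\Per(B^{|\Om_j|})}\to\delta<\infty,\qquad\As(\Om_j)\to a.
\]
Then $\delta\ge\tau(1+c_na^2)$.
\end{proposition}

\begin{proof}
Let $R_j=|\Om_j|^{1/n}$. By Proposition \ref{crit} and Lemma \ref{layer}(a), there are functions $v_j$ with $\sigma_{\Om_j,v_j}(\R^n)=O(R_j^{n-1})$. We rescale to unit volume:
\[
\Om_j'=\Om_j/R_j,\qquad d_j(x)=R_j\,d_{\Om_j}(R_jx),\qquad\sigma_j(Z)=R_j^{1-n}\sigma_{\Om_j,v_j}(R_jZ).
\]
The measures $\sigma_j$ have bounded mass, and $\int d_j\to\delta\Per(B^1)$. For a cube $K$ of side $r$ with $\eta rR_j\ge4$, Lemma \ref{local} becomes
\begin{align}
\int\phi^2d_j&\ge-C\Big[\sigma_j(Z)+\frac{|\Om_j'\cap K|}{\eta^2r^2R_j}\Big],\label{A2}\\
\int\phi^2d_j&\ge\tau r^{n-1}-C\Big[\sigma_j(Z)+\eta r^{n-1}+\frac{|(\Om_j'\triangle H)\cap K|}{\eta r}+\frac{r^{n-2}}{\eta^2R_j}\Big].\label{B2}
\end{align}
We pass to subsequences without further notice.

\step{Step 1. The smoothed density is asymptotically nonnegative.} Take a cube $K$ centred at $0$, with $r=\eta=R_j^{-1/5}$. Let $\varrho_j=\phi^2/\int\phi^2$ and $g_j=d_j*\varrho_j$. We have $\int\phi^2\ge2^{-n}r^n$ and $|Z|\le2n\eta r^n$. Applying \eqref{A2} to all the translates of $K$ and integrating, we find
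\[
\int_{\R^n}g_j^-\,dx\le C\big(\eta\,\sigma_j(\R^n)+R_j^{-1/5}\big)\to0.
\]
Consequently $\int g_j^+\to\delta\Per(B^1)$.

\step{Step 2. Compactness.} We use a standard concentration-compactness argument \cite{Li}. By Lemma \ref{layer}(b), there are sets $A_j\subset\Om_j'$ of bounded perimeter with $|\Om_j'\setminus A_j|\to0$. Order the cubes of the unit grid so that the volumes $a_j^1\ge a_j^2\ge\dots$ of their intersections with $A_j$ decrease. The Sobolev inequality in each cube shows that $\sum_i(a_j^i)^{1-1/n}$ is bounded. Thus $a_j^i=O(i^{-n/(n-1)})$ uniformly in $j$.

We may assume that $a_j^i\to a^i$ for every $i$, and then $\sum_ia^i=1$ by dominated convergence. We may also assume that, for any two indices, the distance between the corresponding cubes either stays bounded or diverges. This splits the indices into classes $\alpha$. Let $x_j^\alpha$ be the centre of the first cube of the class $\alpha$. By compactness in $BV$,
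\[
\Om_j'-x_j^\alpha\to E^\alpha\quad\text{in }L^1_{\rm loc},
\]
where $E^\alpha$ has finite perimeter and $|E^\alpha|\ge\sum_{i\in\alpha}a^i$. The points $x_j^\alpha$ diverge from one another, so $\sum_\alpha|E^\alpha|=1$.

After the same translations, $g_j^+dx$ and $\sigma_j$ converge locally weakly to finite nonnegative measures $\mu^\alpha$ and $\sigma^\alpha$, and
\begin{equation}\label{total}
\sum_\alpha\mu^\alpha(\R^n)\le\delta\Per(B^1).
\end{equation}

\step{Step 3. Blow-up.} Fix $\alpha$, drop it from the notation and assume that $x_j=0$. Fix a cube $K$ of side $r$, an adapted half-space $H$, and $\eta\in(0,\frac14)$. The integral $\int\phi^2g_j$ is an average of the quantities $\int\phi^2(x-y)d_j(x)\,dx$ over points $y$ with $|y|\le\sqrt nR_j^{-1/5}$. We apply \eqref{B2} to $K+y$ and $H+y$. Since $Z$ is compact, in the limit we obtain
\begin{equation}\label{B3}
\mu(\overline K)\ge\tau r^{n-1}-C\Big[\sigma(Z)+\eta r^{n-1}+\frac{|(E\triangle H)\cap K|}{\eta r}\Big].
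\end{equation}
For $x\in\partial^*E$, let $H$ be the tangent half-space of $E$ at $x$, and let $K$ be a cube centred at $x$ to which $H$ is adapted. Denote by $\mu'$ and $\sigma'$ the densities of $\mu$ and $\sigma$ with respect to $\Hs\lfloor\partial^*E$. By De Giorgi's structure theorem and the differentiation theorem for measures, at $\Hs$-almost every such $x$ these densities are finite and, as $r\to0$,
\[
\frac{\mu(\overline K)}{r^{n-1}}\to\mu'(x),\qquad\frac{\sigma(Z)}{r^{n-1}}\to\big(1-(1-2\eta)^{n-1}\big)\sigma'(x),\qquad\frac{|(E\triangle H)\cap K|}{r^n}\to0.
\]
Letting $r\to0$ and then $\eta\to0$ in \eqref{B3}, we get $\mu'(x)\ge\tau$. Hence $\mu(\R^n)\ge\tau\Per(E)$. By \eqref{total},
\begin{equation}\label{perim}
\delta\Per(B^1)\ge\tau\sum_\alpha\Per(E^\alpha).
\end{equation}

\step{Step 4. Conclusion.} Let $E^1$ be a set of largest volume among the $E^\alpha$, and put $m_1=|E^1|$. The other sets have volume at most $\frac12$. We apply \eqref{fmp} to $E^1$ and the isoperimetric inequality to the others:
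\[
\sum_\alpha\frac{\Per(E^\alpha)}{\Per(B^1)}\ge m_1\big(1+c(n)\As(E^1)^2\big)+2^{1/n}(1-m_1).
\]
Comparing $\Om_j'-x_j^1$ with a ball of volume $1$ which contains an optimal ball for $E^1$, we find $a\le m_1\As(E^1)+2(1-m_1)$. Thus $a^2\le2m_1\As(E^1)^2+8(1-m_1)$, and the result follows from \eqref{perim}.
\end{proof}

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{sec5}

By \eqref{scaling}, it is enough to consider $\La=1$ and sets of volume $V$. In Theorem \ref{main2} we have $V=m\La^{n/2}$, and in Theorem \ref{main3} we have $V=m\La_k^{n/2}=k/\rho$.

\step{Proof of Theorem \ref{main1}.} The inequality fails for some set when $b<b_n$, by the definition of $b_n$. For $b\ge b_n$, the lower bound in \eqref{twosided} is Proposition \ref{crit}. The upper bound and the estimate on $\Rl$ are given by Lemma \ref{layer}. \qed

\step{Proof of Theorem \ref{main2}.} (a) Suppose that the uniform lower bound fails. Then for some $\varepsilon>0$ there are sets $\Om_j$ with $|\Om_j|\to\infty$ and
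\[
0\le D_b(\Om_j)\le\tau\Per(B^{|\Om_j|})\big(1+c_n\As(\Om_j)^2-\varepsilon\big).
\]
Along a subsequence, this contradicts Proposition \ref{liminf}. The lower bound and \eqref{tau} now give
\begin{equation}\label{chain}
(\tau-o(1))\Per(B^V)\le\inf_{|\Om|=V}D_b(\Om)\le I(V)\le(\tau+o(1))\Per(B^V).
\end{equation}

(b) Let $\kappa=-\inf_\Om D_b(\Om)/|\Om|$, the infimum being over all Lipschitz sets. We have $\kappa>0$ because $b<b_n$, and $\kappa\le M^2$ by Lemma \ref{sup}. Given a Lipschitz set $\Om_0$, take $\lfloor V/|\Om_0|\rfloor$ distant copies of it and a ball with the remaining volume, if any. The deficit is additive over these pieces, and that of the ball is at most $L|\Om_0|$. Hence $V^{-1}\inf_{|\Om|=V}D_b(\Om)\to-\kappa$.

Finally, Lemma \ref{sup} and Proposition \ref{jumps} with $W=U_\Om$ give, for every $b>0$,
\begin{equation}\label{perbound}
D_b(\Om)\ge-2\gamma M\Per(\Om).
\end{equation}
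This proves the estimate on the perimeter. \qed

\step{Proof of Theorem \ref{main3}.} Since $k=\rho V$, we have $k-LV=\frac n{n+2}k$. From $\sum_{j\le k}(1-\lb_j)\le\sum_j(1-\lb_j)_+$ we get
\begin{equation}\label{low}
\mathcal S_k(\Om)\ge D_b(\Om).
\end{equation}
Conversely, if $U$ is a state of mass $k'\ge k$, Lemma \ref{var}(a) gives
\begin{equation}\label{up}
\mathcal S_k(\Om)\le F(\Om,U)+k'-k.
\end{equation}

Item (a) follows from \eqref{low}, Proposition \ref{crit} and Lemma \ref{layer}(c), because $V\ge1$. By \eqref{up} we have $\inf_\Om\mathcal S_k(\Om)\le I(V)+2$. Item (b) then follows from \eqref{low}, \eqref{chain} and Theorem \ref{main2}(a).

For (c), fix $\Om_0$ with $D_b(\Om_0)<0$ and a small $\varepsilon>0$. Let $\Om$ consist of $N=\lfloor\varepsilon V\rfloor$ distant copies of $\Om_0$ and of a ball of volume $V-N|\Om_0|$. Let $U$ be the direct sum of the translates of $U_{\Om_0}$ and of $\Pi_p$ on the ball, each extended by $0$ to the other pieces. This is a state on $\Om$, and its mass equals $k$ for some $p=1+O(\varepsilon)$. By \eqref{waves} and \eqref{up},
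\[
\mathcal S_k(\Om)\le ND_b(\Om_0)+C\varepsilon^2V+CV^{1-1/n},
\]
where $C$ depends only on $n$, $b$ and $\Om_0$. If $\varepsilon$ is small enough, the right-hand side is smaller than $-\delta k$ for some $\delta>0$ and all large $k$. The estimate on the perimeter follows from \eqref{low} and \eqref{perbound}. \qed

\end{document}
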